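\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{\normalfont\scshape Theorem}[section]
\newtheorem{lemma}[theorem]{\normalfont\scshape Lemma}
\newtheorem{proposition}[theorem]{\normalfont\scshape Proposition}
\newtheorem{corollary}[theorem]{\normalfont\scshape Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\normalfont\scshape Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\normalfont\scshape Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\calT}{\mathcal T}
\newcommand{\calO}{\mathcal O}
\newcommand{\calA}{\mathcal A}
\newcommand{\calS}{\mathcal S}
\newcommand{\fw}{\mathfrak w}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfd}{\mathsf d}
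\newcommand{\sfm}{\mathsf m}
\newcommand{\lv}{\langle v\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\,\mathrm dv}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\dmu}{\,\mathrm d\mu}
\newcommand{\intr}{\int_{\R^d}}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title[Fokker--Planck equations with unbounded collision frequency]{Nonlinear kinetic Fokker--Planck equations with unbounded collision frequency: a sharp threshold under physical data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear kinetic Fokker--Planck equation in a bounded domain of $\R^d$, $d\ge2$, with inflow or partially absorbing walls, for data that have only finite mass, energy and entropy. Choi and Song constructed global weak solutions when the collision frequency $\nu$ is bounded. We construct them whenever $\nu\le C(1+|u|^2+\calT+\rho^{2/d}\calT)^\beta$ for some $\beta<1/2$, and we show that this growth in the density is optimal. For $\nu=\rho^\alpha\calT^\beta$ with $\alpha\ge0$ and $\beta<1/2$, the inflow problem has a weak solution for all physical data if and only if $\alpha\le2\beta/d$. The main step is a bound on the total number of collisions, obtained by applying compensated integrability to the level sets of the solution in small velocity cells.
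\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines how fast the collision frequency of a nonlinear kinetic Fokker--Planck equation may grow with the density if weak solutions are to exist for all data of finite mass, energy and entropy.

Let $d\ge2$ and let $\Omega\subset\R^d$ be a bounded open set with $C^1$ boundary and outward normal $n(x)$. The density, bulk velocity and temperature of a distribution $f(t,x,v)\ge0$ are defined by
\[
\rho_f=\intr f\dv,\qquad \rho_fu_f=\intr vf\dv,\qquad d\rho_f\calT_f=\intr|v-u_f|^2f\dv .
\]
The equation is
\begin{equation}\label{eq:main}
\p_tf+v\cdot\nabla_xf=\nu_f\nabla_v\cdot\big(\calT_f\nabla_vf+(v-u_f)f\big)\quad\text{in }(0,T)\times\Omega\times\R^d,\qquad f|_{t=0}=f^0,
\end{equation}
with collision frequency $\nu_f=\nu(\rho_f,u_f,\calT_f)$. Where $\rho_f=0$ we set $u_f,\calT_f,\nu_f$ equal to zero. Where $\rho_f>0$ we automatically have $\calT_f>0$. The standard models are the power laws $\nu=\rho^\alpha\calT^\beta$.

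For $\nu\equiv1$ on the torus, large weak solutions were obtained by Carlen and Gangbo \cite{CG04} and by Choi, Hwang and Yoo \cite{CHY25}, under additional moment and integrability assumptions. Choi and Song \cite{CS25} removed those assumptions and treated bounded domains and variable frequencies. Their work is our starting point. It requires $\nu$ to be bounded, so it covers $\rho^\alpha\calT^\beta/(1+\rho^\alpha\calT^\beta)$ but no nonconstant power law. They note that for $\nu=\rho$ even the meaning of the weak formulation is in doubt.

Results for unbounded frequencies rest on further structure. For $\nu=\rho$, Song \cite{Song26} constructs global solutions near spatially homogeneous states. The variant with $u=0$ and $\calT=1$ has a maximum principle, which is used in \cite{IM21,AZ24}. For the related BGK equation, power laws are treated near vacuum in \cite{PY26}, and $\nu=\rho$ is treated for large data in a slab in \cite{CS26}.

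The difficulty appears in the entropy balance. Up to boundary terms, it reads
\[
\frac{\mathrm d}{\mathrm dt}\iint f\log f+4\iint\nu_f\calT_f|\nabla_v\sqrt f|^2=d\int\nu_f\rho_f .
\]
So the weighted Fisher information, on which the theory in \cite{CS25} is built, is finite exactly when the total number of collisions $\iint\nu_f\rho_f\dx\dt$ is finite. For unbounded $\nu$, the conservation laws do not bound this number.

\smallskip
\noindent\textbf{Informal dispersion principle.} A freely moving cloud of mass $m$, diameter $r$ and thermal speed $\sigma$ disperses in time $r/\sigma$. It contributes about $m^{1+1/d}$ to $\iint\rho^{1+1/d}\calT^{1/2}\dx\dt$, whatever $r$ and $\sigma$ are. This is the scaling of the Strichartz estimate for free transport \cite{CP96}, and it singles out $\rho^{1/d}\calT^{1/2}$ as the critical frequency. We show that such an estimate survives the collisions, one level set of $f$ at a time, with an error controlled by the Fisher information at that level. The precise statement is Proposition \ref{prop:level}.

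\subsection{Main results}
We write $\lv=(1+|v|^2)^{1/2}$, $\calO=\Omega\times\R^d$, $\Omega_T=(0,T)\times\Omega$ and $Q_t=(0,t)\times\calO$. The set $\Sigma^t=(0,t)\times\p\Omega\times\R^d$ carries the measure $\mathrm d\mu=|n(x)\cdot v|\,\mathrm ds\,\mathrm dS(x)\,\mathrm dv$, and $\Sigma^t_\pm$ is the part where $\pm n\cdot v>0$. For $\theta\in[0,1)$ we impose
\begin{equation}\label{eq:bc}
\gamma f(t,x,v)=\theta\,\gamma f(t,x,R_xv)+(1-\theta)g(t,x,v)\quad\text{on }\Sigma^T_-,\qquad R_xv=v-2(n\cdot v)n .
\end{equation}
The cases $\theta=0$ and $g=0$ are the inflow and absorption-reflection problems of \cite{CS25}. The data are called \emph{physical} if $f^0,g\ge0$ and
\begin{equation}\label{eq:data}
\int_\calO(\lv^2+|\log f^0|)f^0+\int_{\Sigma^T_-}(\lv^2+|\log g|)g\dmu<\infty .
\end{equation}

\begin{definition}\label{def:weak}
A nonnegative pair $(f,\gamma f)$ is a \emph{weak solution} of \eqref{eq:main}--\eqref{eq:bc} if the following hold.
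\begin{enumerate}[(I)]
\item The map $t\mapsto f(t)$ is weakly continuous in $L^1(\calO)$, \eqref{eq:bc} holds a.e., and
\[
\sup_{t\le T}\int_\calO(\lv^2+|\log f|)f+\int_{\Sigma^T}(\lv^2+|\log\gamma f|)\gamma f\dmu<\infty .
\]
\item The function $\nu_f(|v-u_f|+\lv^{-1}\calT_f)f$ belongs to $L^1(Q_T)$. For all $t\le T$ and $\varphi\in C_c^\infty([0,T]\times\overline\calO)$,
\begin{multline*}
\int_\calO f(t)\varphi(t)-\int_\calO f^0\varphi(0)+\int_{\Sigma^t_+}\gamma f\,\varphi\dmu-\int_{\Sigma^t_-}\gamma f\,\varphi\dmu\\
=\int_{Q_t}f\big(\p_s\varphi+v\cdot\nabla_x\varphi+\nu_f\calT_f\Delta_v\varphi-\nu_f(v-u_f)\cdot\nabla_v\varphi\big).
\end{multline*}
\item For a.e. $(t,x)$ we have $\sqrt{f(t,x,\cdot)}\in H^1(\R^d)$, and $\int_{Q_T}\nu_f\calT_f|\nabla_v\sqrt f|^2<\infty$.
\item For all $t\le T$,
\[
\int_\calO\lv^2f(t)+(1-\theta)\int_{\Sigma^t_+}\lv^2\gamma f\dmu\le\int_\calO\lv^2f^0+(1-\theta)\int_{\Sigma^t_-}\lv^2g\dmu .
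\]
\item For all $t\le T$,
\begin{multline*}
\int_\calO f\log f(t)+(1-\theta)\int_{\Sigma^t_+}\gamma f\log\gamma f\dmu+\int_{Q_t}\frac{\nu_f}{\calT_ff}\big|\calT_f\nabla_vf+(v-u_f)f\big|^2\\
\le\int_\calO f^0\log f^0+(1-\theta)\int_{\Sigma^t_-}g\log g\dmu .
\end{multline*}
\end{enumerate}
\end{definition}

These are the five properties in \cite[Theorems 1.1 and 1.3]{CS25}. For bounded $\nu$, the integrability in (II) follows from (I).

\begin{theorem}\label{thm:exist}
Let $\nu$ be continuous and positive on $(0,\infty)\times\R^d\times(0,\infty)$, and assume that
\begin{equation}\label{eq:nu}
\nu(\rho,u,\calT)\le C_\nu\big(1+|u|^2+\calT+\rho^{2/d}\calT\big)^\beta\qquad\text{for some }\beta\in[0,\tfrac12).
\end{equation}
Then for every $T>0$, every $\theta\in[0,1)$ and all physical data, the problem \eqref{eq:main}--\eqref{eq:bc} has a weak solution. For each $q<3$ this solution satisfies
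\begin{equation}\label{eq:quant}
\int_{Q_T}\big(\nu_ff+\nu_f\calT_f|\nabla_v\sqrt f|^2+\lv^qf\big)\le C,
\end{equation}
where $C$ depends only on $d,\Omega,T,\theta,\beta,C_\nu,q$ and a bound for \eqref{eq:data}.
\end{theorem}

Our second theorem shows that a faster growth in the density is impossible.

\begin{theorem}\label{thm:non}
Let $T>0$, $\theta=0$ and $f^0=0$. Assume that $\nu\ge c\rho^\alpha\calT^\beta$ with $c>0$, $\alpha\ge0$ and $\beta\in\R$.
\begin{enumerate}[(a)]
\item If $\alpha>2\beta/d$, there is a physical datum $g$ for which no weak solution exists.
\item If $\alpha>1/d$, there is a physical datum $g$ for which no pair satisfies \textup{(I)}, \textup{(II)}, \textup{(IV)} and \textup{(V)}, even when the dissipation term is omitted from \textup{(V)}.
\end{enumerate}
\end{theorem}

If $0\le d\alpha\le2\beta$, then $\rho^\alpha\calT^\beta=(\rho^{2/d}\calT)^{d\alpha/2}\calT^{\beta-d\alpha/2}$ obeys the bound in \eqref{eq:nu}. The two theorems therefore give a complete answer for $\beta<1/2$, including the critical line.

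\begin{corollary}
Let $\nu=\rho^\alpha\calT^\beta$ with $\alpha\ge0$ and $\beta<1/2$. The inflow problem has a weak solution for all physical data if and only if $\alpha\le2\beta/d$.
\end{corollary}

\begin{remark}
We comment on the scope of these results.
\begin{enumerate}
\item For $d\ge2$, the existence theorems of \cite{CS25} correspond to $\beta=0$ in Theorem \ref{thm:exist}.
\item Part (b) of Theorem \ref{thm:non} applies to $\nu=\rho$. For this frequency and some physical data, there is no solution whose drift and diffusion terms are integrable in the sense of (II).
\item Non-existence refers to Definition \ref{def:weak}. In part (a), the property that must fail is (III). Weaker notions of solution are not excluded.
\item We do not settle the range $\beta\ge1/2$, $\alpha\le1/d$. We also do not treat $d=1$ or $\theta=1$, and we do not prove that the solutions are renormalized or unique.
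\end{enumerate}
\end{remark}

\subsection{Strategy of proof}

\noindent\textbf{Step 1: Weighted estimates.} Let $X$ be a suitably weighted count of the collisions of an approximate solution. A weighted Fisher information and a velocity moment of order larger than two are both bounded by $C(1+X)$. The moment bound uses the multiplier of Lions and Perthame \cite{LP92}, as in \cite{CS25}.

\smallskip
\noindent\textbf{Step 2: A dichotomy.} At a point where $\nu$ is large, there are two possibilities. If the Fisher information is much larger than the collision rate, that rate can be absorbed. Otherwise $f$ is at least of size $\rho\calT^{-d/2}$ on a substantial part of a ball whose radius is not much smaller than $\calT^{1/2}$.

\smallskip
\noindent\textbf{Step 3: Dispersion.} Points of the second kind are rare. To show this we use Serre's compensated integrability \cite{Serre18}, which extends the one-dimensional functional of Bony used by Cercignani \cite{Cer05}. Serre applies his inequality to the moments of $f$, which gives an estimate with the scaling of $\rho^{1+1/d}\calT$. This is too weak at low temperature. We apply it instead to one level of $f$ in one velocity cell. The errors from all the cells are summed by the Sobolev inequality, and the cells are stretched along the direction of the friction force. The outcome is $X\le\frac12X+C$.

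\smallskip
\noindent\textbf{Step 4: Passage to the limit.} Compactness follows the scheme of \cite{DL88,CS25}. The diffusion term is not known to be equi-integrable, so we pass to the limit in a logarithmic truncation of the equation and remove the truncation afterwards.

\smallskip
\noindent\textbf{Step 5: Non-existence.} We inject a sequence of dense pulses at times decreasing to zero. The smaller pulses enter first, so the global energy and entropy inequalities control each pulse separately. The number of collisions in the $k$-th pulse tends to infinity with $k$.

\subsection{Organization of the paper}
Section \ref{sec:disp} contains the dispersion estimate. Theorem \ref{thm:exist} is proved in Section \ref{sec:exist} and Theorem \ref{thm:non} in Section \ref{sec:non}. Appendix \ref{app} treats the linear problem. A dyadic number is an element of $2^{\mathbb Z}$, and $A\simeq B$ means $cB\le A\le CB$.

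\section{Dispersion of the level sets}\label{sec:disp}

\subsection{Setting and weights}\label{ssec:setting}
In this section $(f,\gamma f)$ is a nonnegative pair with $f\in C([0,T];L^1(\calO))\cap L^2(\Omega_T;H^1(\R^d))$ and $f,\gamma f\le C_k\lv^{-k}$ for every $k$. We drop the subscript $f$ from the macroscopic quantities. We are given nonnegative functions $a(t,x)$ and $\nu(t,x)$ such that $a,\nu,\nu u$ are bounded and $a\ge\nu\calT$.

We assume that for every $h\in W^{2,\infty}_{\rm loc}$ with $h(0)=0$,
\begin{equation}\label{eq:ren}
(\p_t+v\cdot\nabla_x)h(f)=\nabla_v\cdot\big(a\nabla_vh(f)+\nu(v-u)h(f)\big)-ah''(f)|\nabla_vf|^2+d\nu\big(fh'(f)-h(f)\big).
\end{equation}
This is meant in the sense of Green's formula, with boundary values $h(\gamma f)$ and smooth test functions of polynomial growth. We also assume that
\begin{equation}\label{eq:basic}
\sup_{t\le T}\int_\calO(\lv^2+|\log f|)f+\int_{\Sigma^T}\lv^2\gamma f\dmu\le C_0 .
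\end{equation}

Fix $p\in(1,2)$ and $0<\eta\le\frac1{2d}$. Constants may depend on $d,p,\eta,C_0$. Where $\rho>0$, set
\[
w=(1+|u|^2+d\calT)^{1/2},\qquad F=\rho\calT^{-d/2},\qquad Z=\rho^{1/d}\calT^{1/2}=F^{1/d}\calT .
\]
Thus $\int\lv^2f\dv=\rho w^2$, and $F$ is the height of the local Maxwellian up to a constant. We use the weights
\[
\omega(z)=\min\{z,z^{-1}\}^\eta,\qquad\fw(V,z)=1+V^p\omega(z),\qquad\varpi=1+w^p\min\{1,\calT^{d\eta}+F^{-\eta}\},
\]
and we define
\[
X=\int_{\Omega_T}\nu\rho\,\varpi,\qquad Y=\int_{Q_T}a\Big(\fw(\lv,f)\frac{|\nabla_vf|^2}f+\lv^{p-2}f\Big).
\]

The weight $\varpi$ is chosen so that
\begin{equation}\label{eq:varpi}
\intr\big(\fw(\lv,f)+|v-u|\lv^{p-1}\big)f\dv\le C\rho\,\varpi .
\end{equation}
To see this, note that H\"older's inequality gives
\[
\intr\big(|v-u|\lv^{p-1}+|v-u|^p\big)f\dv\le C\rho\,\calT^{1/2}w^{p-1}\le C\rho\,w^p\min\{1,\calT^{1/2}\}\le C\rho\,\varpi .
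\]
H\"older's inequality with the weight $1+|v-u|^2/\calT$ gives $\int f^{1-\eta}\dv\le C\rho F^{-\eta}$. Hence $\int\omega(f)f\dv\le C\rho\min\{1,F^{-\eta}\}$. Since $\lv^p\le C(w^p+|v-u|^p)$, \eqref{eq:varpi} follows.

\subsection{Serre's inequality, localized in time}
We use the following case of \cite[Theorem 2.3]{Serre18}. Let $A$ be a bounded, compactly supported field of symmetric positive semidefinite matrices of size $d+1$ on $\R^{1+d}$, whose row-wise divergence is a finite measure. Then
\begin{equation}\label{eq:serre}
\int_{\R^{1+d}}(\det A)^{1/d}\le C_d\|\Div A\|_{\mathcal M}^{1+1/d}.
\end{equation}

\begin{lemma}\label{lem:serre}
Let $A(t,y)$ be a bounded, compactly supported field of symmetric positive semidefinite matrices on $[0,T]\times\R^d$. Assume that $A$ is weakly continuous in $t$ and that $|A_{0j}|\le5A_{00}$. Put $m(t)=\int A_{00}\,\mathrm dy$. Suppose that $b\in L^1(0,T)$ satisfies $|\Div A|(I\times\R^d)\le\int_Ib\dt$ for all intervals $I\subset(0,T)$. Then
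\[
\int_0^T\!\!\intr(\det A)^{1/d}\le C_d\Big(m(0)^{1+1/d}+\int_0^Tm^{1/d}\,b\dt\Big).
\]
\end{lemma}

\begin{proof}
Fix $\delta>0$ and put $t_0=T$. Given $t_j$, choose $t_{j+1}\in(0,t_j)$ with $\int_{t_{j+1}}^{t_j}b=\frac12(m(t_j)+\delta)$. If there is no such time, put $t_{j+1}=0$ and stop. This happens after finitely many steps.

Since $|m'|\le b$, we have $m+\delta\simeq m(t_j)+\delta$ on $I_j=(t_{j+1},t_j)$. The divergence of $\one_{I_j}A$ has mass at most $C(m(t_j)+\delta)$. By \eqref{eq:serre}, the interval $I_j$ contributes at most $C(m(t_j)+\delta)^{1+1/d}$. For the last interval this is at most $C(m(0)+\delta)^{1+1/d}$. For the others it is at most $C\int_{I_j}(m+\delta)^{1/d}b$. Sum over $j$ and let $\delta\downarrow0$.
\end{proof}

\subsection{The level set estimate}
Let $K>0$ and $V\ge1$ be dyadic. Write $\calA_V=\{V/8\le\lv\le8V\}$ and $\fw=\fw(V,K)$, and define
\begin{align*}
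E_{K,V}={}&\int_{\Omega_T\times\calA_V}\Big\{\fw a\frac{|\nabla_vf|^2}f\one_{K/2<f<2K}+K\one_{f>K/2}\Big(\frac{\fw a}{V^2}+\fw\nu+\nu\varpi\frac{|v-u|^2}\calT\Big)\Big\}\\
&+\fw K\Big(\big|\{f(0)>K,\ v\in\calA_V\}\big|+\mu\big(\{\gamma f>K,\ v\in\calA_V\}\big)\Big).
\end{align*}
The shells $\calA_V$ have bounded overlap, and $\sum_{K<2z}K\fw(V,K)\le Cz\,\fw(V,z)$. Using \eqref{eq:basic}, \eqref{eq:varpi} and $\int|v-u|^2f\dv=d\rho\calT$, we get
\begin{equation}\label{eq:sumE}
\sum_{K,V}E_{K,V}\le C(1+X+Y).
\end{equation}

\begin{proposition}\label{prop:level}
Let $K^{-1/(2d)}\le\sigma\le V/100$ and $\lambda>0$. Let $\calS(K,V,\sigma,\lambda)$ be the set of $(t,x)\in\Omega_T$ for which there is $v_*$ with
\begin{equation}\label{eq:fat}
V\le\langle v_*\rangle<2V,\qquad\big|\{v\in B_\sigma(v_*):f(t,x,v)>2K\}\big|\ge\lambda\sigma^d .
\end{equation}
Then
\[
\fw(V,K)\,K^{1+1/d}\sigma^{d+2}\lambda^{1+3/d}\,|\calS(K,V,\sigma,\lambda)|\le C\sqrt{\log2V}\,E_{K,V}.
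\]
\end{proposition}

\begin{proof}
\emph{Step 1: the cells.} Each cell is an ellipsoid
\[
P=\{v:|\xi|<5\},\qquad\xi=\sfH_P^{-1}(v-v_P),
\]
where $\sfH_P$ is symmetric with eigenvalues $\ell\sigma,\sigma,\dots,\sigma$.

If $V\le2$, take $\ell=1$ and let $v_P$ run over a maximal $\sigma$-separated subset of $\{V\le\lv<2V\}$. If $V\ge4$, take
\[
\ell=\min\{\fw^{1/2},V/(100\sigma)\}\ge1,\qquad v_P=re .
\]
Here $e$ runs over a maximal $(\sigma/V)$-separated subset of the unit sphere, $r\in\ell\sigma\mathbb Z\cap[V/2,3V]$, and $\sfH_Pe=\ell\sigma e$.

In both cases $\ell^2\le\fw$, the cells lie in $\{V/4\le\lv\le4V\}$, and they have bounded overlap. Every ball $B_\sigma(v_*)$ as in \eqref{eq:fat} lies in the part $\{|\xi|\le4\}$ of some cell.

We claim that on each cell
\begin{equation}\label{eq:drift}
|\sfH_P^{-1}(v-u)|\le C(1+\sfd/\sigma),\qquad\sfd:=\min\{|v-u|,|u|\}+\fw^{-1/2}|v-u| .
\end{equation}
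For $V\le2$ this holds because $\fw\le5$. For $V\ge4$, the component of $v-u$ orthogonal to $e$ has size at most $\min\{|v-u|,5\sigma+|u|\}$. The component along $e$ contributes at most $|v-u|/(\ell\sigma)$. This is at most $\sfd/\sigma$ if $\ell=\fw^{1/2}$, and at most $\min\{|v-u|/\sigma,\,400+|u|/\sigma\}$ if $\ell\sigma=V/100$. This proves \eqref{eq:drift}.

We also need the inequality
\begin{equation}\label{eq:drift2}
\fw\,\frac{\sfd^2}{\calT+\sigma^2}\le C\varpi\frac{|v-u|^2}\calT\qquad\text{on }\calA_V .
\end{equation}
First, $V^p\min\{|v-u|,|u|\}^2\le Cw^p|v-u|^2$. This is clear if $V\le16w$. Otherwise $|v-u|\ge V/16$ and $V^p|u|^2\le V^2w^p$. Hence $\fw\sfd^2\le C(1+w^p\omega(K))|v-u|^2$. Next, the hypothesis on $\sigma$ gives $\omega(K)\le\min\{1,\sigma^{2d\eta}\}$. Therefore $\omega(K)\calT/(\calT+\sigma^2)\le\min\{1,\calT^{d\eta}\}$, and \eqref{eq:drift2} follows.

\smallskip
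\emph{Step 2: one cell.} Fix a smooth $\Theta$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $G=K\Theta(f/K)$. Fix a smooth cutoff $0\le\phi\le1$ that equals $1$ for $|\xi|\le4$ and is supported in $|\xi|<5$. Define
\[
A_P(t,x)=\intr\phi(\xi)\,(1,\xi)\otimes(1,\xi)\,G\dv,\qquad m_P(t)=\int_\calO\phi(\xi)G,
\]
and extend $A_P$ by zero for $x\notin\Omega$.

In the variable $y=\sfH_P^{-1}(x-tv_P)$, the transport operator becomes $\p_t+\xi\cdot\nabla_y$. We test \eqref{eq:ren} for $G$ against $\phi(\xi)(1,\xi)$ times a function of $(t,y)$, and we use \eqref{eq:drift}. This shows that Lemma \ref{lem:serre} applies to $A_P$ with $m=m_P/\det\sfH_P$ and $b=b_P/\det\sfH_P$, where
\begin{align*}
b_P(t)={}&\frac C\sigma\int_{\Omega\times P}\big(a|\nabla_vG|+\nu\sfd G\big)+C\int_{\Omega\times P}\Big(a\frac{|\nabla_vf|^2}f\one_{K<f<2K}+\nu K\one_{f>K}\Big)\\
&+C\int_{\p\Omega\times P}K\one_{\gamma f>K}|n\cdot v| .
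\end{align*}
Since $\det\sfH_P=\ell\sigma^d$, returning to the variable $x$ gives
\begin{equation}\label{eq:cell}
\ell^{1/d}\sigma\int_{\Omega_T}(\det A_P)^{1/d}\le C\Big(m_P(0)^{1+1/d}+\int_0^Tm_P^{1/d}b_P\dt\Big).
\end{equation}

For a bounded set $D\subset\R^d$ with barycenter $\bar v$ we have
\[
\det\int_D(1,v)\otimes(1,v)\dv=|D|\det\int_D(v-\bar v)\otimes(v-\bar v)\dv\ge c|D|^{d+3}.
\]
Indeed, a volume-preserving linear map makes the last matrix a multiple of the identity, and for given volume its trace is smallest for a ball. Now let $(t,x)\in\calS=\calS(K,V,\sigma,\lambda)$. Then some cell has $\phi G=K$ on a set of measure at least $\lambda\sigma^d$. For that cell,
\[
\det A_P\ge cK^{d+1}(\ell\sigma^d)^{-2}(\lambda\sigma^d)^{d+3}.
\]
Summing \eqref{eq:cell} over the cells, we obtain
\begin{equation}\label{eq:cells}
K^{1+1/d}\sigma^{d+2}\lambda^{1+3/d}|\calS|\le C\ell^{1/d}\sum_P\Big(m_P(0)^{1+1/d}+\int_0^Tm_P^{1/d}b_P\dt\Big).
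\end{equation}

\smallskip
\emph{Step 3: summing the errors.} Since $G\le f\one_{f>K}$, \eqref{eq:basic} gives
\[
\sum_Pm_P(t)\le Cm_*,\qquad m_*:=\min\{V^{-2},1/\log(2+K)\}.
\]
Put $\sfm=(\ell m_*)^{1/d}$ if $d\ge3$, and $\sfm=(\ell m_*\log(V/\sigma))^{1/2}$ if $d=2$. Define
\[
W(t,v)=\frac1{\sfm\sigma}\sum_Pm_P(t)^{1/d}\one_P(v).
\]
Then $W\le C/\sigma$, and we claim that
\begin{equation}\label{eq:form}
\intr W^2\psi^2\dv\le C\intr|\nabla\psi|^2\dv\qquad\text{for }\psi\in H^1_0(B_{8V}).
\end{equation}
If $d\ge3$, then $\|W\|_{L^d}\le C$, and \eqref{eq:form} follows from the H\"older and Sobolev inequalities. If $d=2$, we use $\|\psi\|_{L^q}^2\le CqV^{4/q}\|\nabla\psi\|_{L^2}^2$ for $q\ge2$; see \cite[Section 7.8]{GT}. With $q=\log(V/\sigma)$, H\"older's inequality gives
\[
\sigma^{-2}\int_P\psi^2\le C\ell\log(V/\sigma)\|\nabla\psi\|_{L^2}^2
\]
for each cell. Multiplying by $m_P/\sfm^2$ and summing gives \eqref{eq:form}.

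The terms of $\sum_Pm_P^{1/d}b_P$ that carry the factor $1/\sigma$ add up to $C\sfm\int_\calO W(a|\nabla_vG|+\nu\sfd G)$. We have
\[
Wa|\nabla_vG|\le aKW^2\one_{f>K}+Ca\frac{|\nabla_vf|^2}f\one_{K<f<2K},\qquad
W\nu\sfd\le aW^2+C\nu+\frac{C\nu\sfd^2}{\calT+\sigma^2}.
\]
In the second inequality we used $a\ge\nu\calT$ when $\calT\ge\sigma^2$, and $W\le C/\sigma$ when $\calT<\sigma^2$.

Let $\chi$ be a cutoff supported in $\calA_V$, equal to $1$ on the cells, with $|\nabla\chi|\le C/V$. Applying \eqref{eq:form} to $\psi=\chi\min\{1,(2f/K-1)_+\}$ gives
\[
aK\intr W^2\one_{f>K}\dv\le Ca\int_{\calA_V}\Big(\frac{|\nabla_vf|^2}f\one_{K/2<f<2K}+\frac K{V^2}\one_{f>K/2}\Big)\dv .
\]
For the remaining terms of \eqref{eq:cells} we use $m_P^{1/d}\le C\sfm$ and the bounded overlap. Together with \eqref{eq:drift2}, these estimates bound the right side of \eqref{eq:cells} by $C\ell^{1/d}\sfm\,E_{K,V}/\fw$.

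\smallskip
\emph{Step 4: conclusion.} We have $\ell^2m_*\le\fw m_*\le2$. So $\ell^{1/d}\sfm\le C$ when $d\ge3$. When $d=2$, we use $\log(1/\sigma)\le\log(2+K)$ and
\[
\fw m_*\log(2+K)\le1+V^{p-2}\omega(K)\log(2+K)\le C .
\]
This gives $\ell\sfm^2=\ell^2m_*\log(V/\sigma)\le C\log2V$, which completes the proof.
\end{proof}

\subsection{Profiles with moderate Fisher information}
The next lemma concerns a single point $(t,x)$. Its constants do not depend on $\eta$.

\begin{lemma}\label{lem:profile}
There are $c_1,\kappa>0$, depending only on $d$ and $p$, with the following property. Let $\Lambda\ge1$ and $\delta=c_1\Lambda^{-1/(2-p)}$. Suppose that $\rho>0$ and
\begin{equation}\label{eq:moderate}
\calT\intr\Big(\fw(\lv,f)\frac{|\nabla_vf|^2}f+\lv^{p-2}f\Big)\dv\le\Lambda\,\rho\,\fw(w,F).
\end{equation}
Then there are dyadic numbers $K$, $V\ge1$ and $\sigma\le V/100$ with
\[
K\simeq F,\qquad\sigma\simeq\delta\calT^{1/2},\qquad\delta w/2\le V\le3w,
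\]
such that \eqref{eq:fat} holds for some $v_*$ with $\lambda=c\Lambda^{-\kappa}$.
\end{lemma}

\begin{proof}
The ball $U=\{|v-u|\le2\sqrt{d\calT}\}$ carries mass at least $3\rho/4$, and $\lv\le3w$ on it. If $d\calT\le w^2/25$, then $\lv\ge w/2$ on $U$. Otherwise \eqref{eq:moderate} and $\fw(w,F)\le2w^p$ give
\[
\int_{\lv<\delta w}f\dv\le(\delta w)^{2-p}\,\frac{2\Lambda\rho w^p}\calT\le50d\,\delta^{2-p}\Lambda\rho\le\frac\rho4
\]
if $c_1$ is small. In both cases $U'=U\cap\{\lv\ge\delta w\}$ carries mass at least $\rho/2$.

Take $\sigma$ dyadic with $\delta\calT^{1/2}/400<\sigma\le\delta\calT^{1/2}/200$. Cover $U'$ by at most $C(\calT^{1/2}/\sigma)^d$ balls of radius $\sigma$ centered in $U'$. On one of them, $B=B_\sigma(v_*)$, the mean of $f$ is at least $c_0F$, with $c_0=c_0(d)$. Choose dyadic $K$ and $V$ with $c_0F/8<K\le c_0F/4$ and $V\le\langle v_*\rangle<2V$. Then $V>\delta w/2\ge100\sigma$.

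On $B\cap\{f>K\}$ we have $\lv\ge\delta w/2$, and hence
\[
\fw(\lv,f)\ge c\,\delta^p(f/K)^{-\eta}\fw(w,F).
\]
Put $\psi=((f/K)^{(1-\eta)/2}-1)_+$. By \eqref{eq:moderate},
\[
\sigma^{2-d}\int_B|\nabla\psi|^2+\sigma^{-d}\int_B\psi^2\le C\frac{\sigma^{2-d}\Lambda\rho}{\delta^pK\calT}+\frac\rho{K\sigma^d}\le C\Lambda\delta^{-d-p}.
\]
The Sobolev inequality on $B$ bounds the mean of $(1+\psi)^{2+4/d}$ by $C\Lambda^{\kappa'}$, with $\kappa'=\kappa'(d,p)$. Since $(1-\eta)(1+2/d)\ge1+1/d$, the mean of $(f/K)^{1+1/d}$ obeys the same bound. On the other hand, the mean of $(f/K)\one_{f>2K}$ is at least $2$. H\"older's inequality now gives $|B\cap\{f>2K\}|\ge c\Lambda^{-d\kappa'}|B|$.
\end{proof}

\section{Existence of weak solutions}\label{sec:exist}

We now prove Theorem \ref{thm:exist}. Note that \eqref{eq:nu} implies $\nu\le C(w+Z)^{2\beta}$. Constants in this section have the dependence stated in the theorem. They may also depend on $p$ and $\eta$, but never on $\ve$.

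\subsection{The regularized system}
For $\ve\in(0,1)$, let $\zeta_\ve(\rho,u,\calT)\in[0,1]$ be continuous and compactly supported in $(0,\infty)\times\R^d\times(0,\infty)$. We require $\zeta_\ve=1$ when $\ve\le\rho,\calT\le1/\ve$ and $|u|\le1/\ve$. Put $\nu_\ve=\zeta_\ve\nu$ and $a_\ve=\nu_\ve\calT+\ve$. Then $a_\ve$, $\nu_\ve$ and $\nu_\ve u$ are bounded continuous functions of the moments $\int(1,v,|v|^2)f\dv$. We consider
\begin{equation}\label{eq:reg}
\p_tf_\ve+v\cdot\nabla_xf_\ve=\nabla_v\cdot\big(a_\ve\nabla_vf_\ve+\nu_\ve(v-u_\ve)f_\ve\big),
\end{equation}
with coefficients evaluated on $f_\ve$ and with the boundary condition \eqref{eq:bc}. The data are
\[
f^0_\ve=\min\{f^0,1/\ve\}\one_{|v|\le1/\ve},\qquad g_\ve=\min\{g,1/\ve\}\one_{|v|\le1/\ve}.
\]
By dominated convergence, their mass, energy and entropy converge to those of $f^0$ and $g$.

\begin{lemma}\label{lem:reg}
Problem \eqref{eq:reg} has a solution with all the properties listed in Section \ref{ssec:setting}, with $a=a_\ve$, $\nu=\nu_\ve$ and $C_0$ independent of $\ve$. It satisfies \textup{(IV)} with an additional term $C\ve$ on the right side. It satisfies \textup{(V)} with $\nu_\ve$ in place of $\nu_f$. Moreover,
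\begin{equation}\label{eq:fisher}
\int_{\Sigma^T}\gamma f_\ve|\log\gamma f_\ve|\dmu\le C,\qquad\int_{Q_T}a_\ve\frac{|\nabla_vf_\ve|^2}{f_\ve}\le C+d\int_{\Omega_T}\nu_\ve\rho_\ve .
\end{equation}
\end{lemma}

\begin{proof}
Consider all triples of coefficients on $\Omega_T$ that obey the same upper and lower bounds as $(a_\ve,\nu_\ve,\nu_\ve u)$. They form a closed convex subset of $L^2(\Omega_T)$. Given such a triple, solve the linear problem by Lemma \ref{lem:lin}, and compute a new triple from the moments of the solution.

The linear solutions are bounded in $L^2(\Omega_T;H^1)$ and decay uniformly in $v$. By velocity averaging, as recalled in Section \ref{ssec:comp}, their moments are compact in $L^2(\Omega_T)$. So the map is compact. It is continuous because the linear solution is unique. Schauder's theorem gives a fixed point, and Lemma \ref{lem:chain} gives \eqref{eq:ren}.

We drop the index $\ve$ on $f$. Take $h(z)=z$ and test against $1$ and $|v|^2$. The collision terms contribute $0$ and $2d\ve\int_{Q_t}f$, respectively. Since $R_x$ preserves $|v|$ and $\mu$, we obtain the energy inequality.

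Next take $h(z)=(z+\delta)\log(z+\delta)-\delta\log\delta$, test against $1$, and let $\delta\downarrow0$. We apply the convexity of $z\log z$ to \eqref{eq:bc}. This gives (V) with the dissipation replaced by
\[
\int_{Q_t}\Big(a_\ve\frac{|\nabla_vf|^2}f-d\nu_\ve f\Big)\ge\int_{Q_t}\frac{\nu_\ve}{\calT f}\big|\calT\nabla_vf+(v-u)f\big|^2\ge0 .
\]
The negative parts of the entropies are controlled by the elementary inequality
\begin{equation}\label{eq:neg}
z\log(K/z)\le z\Phi+Ke^{-\Phi}\qquad(z\ge0,\ K>0,\ \Phi\ge0),
\end{equation}
with $K=1$ and $\Phi=\lv^2$. Since $\theta<1$, we obtain \eqref{eq:basic} and \eqref{eq:fisher}.
\end{proof}

\subsection{Uniform estimates}
Fix $p\in(1+2\beta,2)$. We omit the index $\ve$ in this subsection. The quantity $X$ is finite, because $\nu_\ve$ is bounded and $\varpi\le2w^2$.

\begin{lemma}\label{lem:weighted}
We have $\displaystyle Y+\int_{Q_T}\lv^{p+1}f\le C(1+X)$.
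\end{lemma}

\begin{proof}
All the test functions below are $O(\lv^2)$. So the terms at $t=0$, at $t=T$ and on the wall are bounded by \eqref{eq:basic}. Their velocity gradients are $O(\lv^{p-1})$. So the drift terms are bounded by $CX$, by \eqref{eq:varpi}.

First take $h(z)=z$ and test against $\lv^p$. Since $\Delta\lv^p\ge p(d+p-2)\lv^{p-2}$, we get
\begin{equation}\label{eq:af}
\int_{Q_T}a\lv^{p-2}f\le C(1+X).
\end{equation}

Next, following \cite{LP92}, test against $\varphi=\lv^{p-1}x\cdot v$. We have $v\cdot\nabla_x\varphi=\lv^{p-1}|v|^2$ and $|\Delta_v\varphi|\le C\lv^{p-2}$. With \eqref{eq:af}, this gives the bound on $\int\lv^{p+1}f$.

Finally, define $h$ by $h(0)=h'(0)=0$ and $h''(z)=\omega(z)/(z+\delta)$. Uniformly in $\delta>0$,
\[
0\le h(z)\le Cz,\qquad0\le zh'(z)-h(z)\le Cz\,\omega(z).
\]
Test \eqref{eq:ren} against $\lv^p$, use \eqref{eq:varpi} and \eqref{eq:af}, and let $\delta\downarrow0$. We get
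\[
\int_{Q_T}a\lv^p\omega(f)\frac{|\nabla_vf|^2}f\le C(1+X).
\]
The unweighted part of $Y$ is bounded by \eqref{eq:fisher}.
\end{proof}

\begin{proposition}\label{prop:X}
If $\eta$ is small enough, depending only on $d,p,\beta$, then $X\le C$.
\end{proposition}

\begin{proof}
Let $L$ be a large dyadic number. We split $\{\rho>0\}$ into three parts.

\smallskip
\emph{Part 1: $Z\le\max\{L,w\}$.} Here $\nu\rho\varpi\le C(L+w)^{2\beta}\rho w^p$. Since $2\beta<1$, this is at most $L^{-1}\rho w^{p+1}+C_L\rho$. By Jensen's inequality, $\rho w^{p+1}\le\int\lv^{p+1}f\dv$. So by Lemma \ref{lem:weighted}, this part contributes at most $CL^{-1}(1+X)+C_L$ to $X$.

\smallskip
At the remaining points we have $Z>w$, and $M\le Z<2M$ for some dyadic $M\ge L$. There
\begin{equation}\label{eq:M}
\nu\le CM^{2\beta},\qquad\varpi\le CM^{d\eta}\,\fw(w,F).
\end{equation}
To check the second inequality, recall that $F=(Z/\calT)^d$. If $\calT\le1$, then $\omega(F)=F^{-\eta}=\calT^{d\eta}Z^{-d\eta}$. If $\calT\ge1$, then $\calT\le Z^2$, and so $\omega(F)\ge Z^{-d\eta}$. We now set $\Lambda=M^{(d+1)\eta}$.

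\smallskip
\emph{Part 2: \eqref{eq:moderate} fails.} By \eqref{eq:M} and $a\ge\nu\calT$,
\[
\nu\rho\varpi\le CM^{-\eta}\,a\intr\Big(\fw(\lv,f)\frac{|\nabla_vf|^2}f+\lv^{p-2}f\Big)\dv .
\]
These points contribute at most $CL^{-\eta}Y\le CL^{-\eta}(1+X)$.

\smallskip
\emph{Part 3: \eqref{eq:moderate} holds.} Let $K,V,\sigma,\lambda,\delta$ be given by Lemma \ref{lem:profile}. The numbers $\delta$ and $\lambda$ depend on the point only through $M$. Both $\delta^{-1}$ and $\lambda^{-1}$ are at most $CM^{\kappa_1\eta}$. Here and below, $\kappa_i$ depends only on $d$ and $p$. We have
\[
\rho\simeq\delta^{-d}K\sigma^d,\qquad K^{1/d}\sigma^2\simeq\delta^2M,\qquad\fw(w,F)\le C\delta^{-p}\fw(V,K),\qquad V\le6M .
\]
The second relation has two consequences. For given $M$ and $K$, only a bounded number of values of $\sigma$ can occur. Also, $\sigma\ge K^{-1/(2d)}$ provided $2\kappa_1\eta<1$ and $L$ is large.

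The point belongs to $\calS(K,V,\sigma,\lambda)$, and by \eqref{eq:M},
\[
\nu\rho\varpi\le CM^{2\beta-1+\kappa_2\eta}\,\fw(V,K)K^{1+1/d}\sigma^{d+2}\lambda^{1+3/d}.
\]
We apply Proposition \ref{prop:level}, then \eqref{eq:sumE} and Lemma \ref{lem:weighted}. The points with a given $M$ contribute at most
\[
CM^{2\beta-1+\kappa_2\eta}\sqrt{\log M}\sum_{K,V}E_{K,V}\le CM^{2\beta-1+(\kappa_2+1)\eta}(1+X).
\]
Fix $\eta$ so small that $2\kappa_1\eta<1$ and $(\kappa_2+2)\eta\le1-2\beta$. The sum over dyadic $M\ge L$ is then at most $CL^{-\eta}(1+X)$.

\smallskip
Altogether $X\le CL^{-\eta}(1+X)+C_L$, with $C$ independent of $L$. Taking $L$ large proves the proposition.
\end{proof}

Combining Proposition \ref{prop:X}, Lemma \ref{lem:weighted} and \eqref{eq:varpi}, we obtain for every $p\in(1+2\beta,2)$
\begin{equation}\label{eq:unif}
\int_{Q_T}\Big(\nu_\ve(1+|v-u_\ve|)f_\ve+a_\ve\lv^{p-2}f_\ve+a_\ve\frac{|\nabla_vf_\ve|^2}{f_\ve}+\lv^{p+1}f_\ve\Big)\le C .
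\end{equation}

\subsection{Renormalization and compactness}\label{ssec:comp}
By the Dunford--Pettis theorem, along a subsequence $f_\ve\rightharpoonup f$ in $L^1(Q_T)$ and $\gamma f_\ve\rightharpoonup\gamma f$ in $L^1(\Sigma^T,\mu)$. The boundary condition \eqref{eq:bc} passes to the limit.

For $K\ge3$, define $h_K$ by $h_K(0)=0$ and
\[
h_K'(z)=1\ \ (z\le K),\qquad h_K'(z)=2-\frac{\log z}{\log K}\ \ (K\le z\le K^2),\qquad h_K'(z)=0\ \ (z\ge K^2).
\]
Then $0\le h_K(z)\le\min\{z,K^2\}$, $z|h_K''(z)|\le1/\log K$ and $|zh_K'(z)-h_K(z)|\le z/\log K$. So \eqref{eq:ren} and \eqref{eq:unif} give
\begin{equation}\label{eq:trunc}
\begin{gathered}
(\p_t+v\cdot\nabla_x)h_K(f_\ve)=\nabla_v\cdot\big(a_\ve\nabla_vh_K(f_\ve)+\nu_\ve(v-u_\ve)h_K(f_\ve)\big)+r_{K,\ve},\\
\|r_{K,\ve}\|_{L^1(Q_T)}\le\frac C{\log K}.
\end{gathered}
\end{equation}
The entropy bounds give
\begin{equation}\label{eq:trunc2}
\sup_{t\le T}\|f_\ve(t)-h_K(f_\ve(t))\|_{L^1(\calO)}+\|\gamma f_\ve-h_K(\gamma f_\ve)\|_{L^1(\mu)}\le\frac C{\log K}.
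\end{equation}

We use velocity averaging in the following form \cite{DLM91,PS98}. Suppose that $G_\ve$ is bounded in $L^\infty$ and that $(\p_t+v\cdot\nabla_x)G_\ve=\nabla_v\cdot H^1_\ve+H^0_\ve$, with $H^0_\ve,H^1_\ve$ bounded in $L^1_{\rm loc}$. Then $\int G_\ve\psi\dv$ is relatively compact in $L^1_{\rm loc}$ for each $\psi\in C_c^\infty(\R^d)$.

By \eqref{eq:unif} and the Cauchy--Schwarz inequality, this applies to $h_K(f_\ve)$. Using \eqref{eq:trunc2} and the moment of order $p+1>2$, we deduce that
\[
\intr f_\ve\psi\dv\to\intr f\psi\dv\quad\text{in }L^1(\Omega_T)
\]
for all continuous $\psi$ with $|\psi|\le C\lv^2$. After a further extraction, $(\rho_\ve,u_\ve,\calT_\ve,\nu_\ve)\to(\rho_f,u_f,\calT_f,\nu_f)$ a.e. on $\{\rho_f>0\}$.

Egorov's theorem gives increasing sets $D_j$ that exhaust $\{\rho_f>0\}$ up to a null set. On each $D_j$ the convergence is uniform, the limits are bounded, and $\nu_f$ and $\calT_f$ are bounded away from zero. Moreover,
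\begin{equation}\label{eq:egorov}
\lim_{j\to\infty}\limsup_{\ve\downarrow0}\int_{\Omega_T\setminus D_j}\rho_\ve=0 .
\end{equation}

Strong convergence now follows as in \cite[Proposition 2.1]{CS25}. Let $\chi_\delta$ be a mollifier in $v$. The convergence of averages gives $f_\ve*\chi_\delta\to f*\chi_\delta$ in $L^1(Q_T)$. For small $\ve$, \eqref{eq:unif} bounds $\nabla_v\sqrt{f_\ve}$ in $L^2(D_j\times\R^d)$. Hence $\|f_\ve-f_\ve*\chi_\delta\|_{L^1(D_j\times\R^d)}\le C_j\delta$. With \eqref{eq:egorov}, we conclude that
\[
f_\ve\to f\quad\text{in }L^1(Q_T),\qquad\nabla_v\sqrt{f_\ve}\rightharpoonup\nabla_v\sqrt f\quad\text{in }L^2(D_j\times\R^d)\ \text{ for each }j .
\]
We may also assume that $f_\ve\to f$ a.e. and that $f_\ve(t)\to f(t)$ in $L^1(\calO)$ for a.e. $t$. Fatou's lemma and weak lower semicontinuity, applied to \eqref{eq:unif}, give (III), \eqref{eq:quant} and the integrability required in (II).

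\subsection{Passing to the limit: Green's formula}
Fix $K$ and $R$. We claim that
\begin{equation}\label{eq:conv}
a_\ve h_K(f_\ve)\to\nu_f\calT_fh_K(f),\qquad\nu_\ve(v-u_\ve)h_K(f_\ve)\to\nu_f(v-u_f)h_K(f)
\end{equation}
in $L^1(\Omega_T\times B_R)$. This is clear on each $D_j\times B_R$. For the complement, note that $\int_{B_R}h_K(f_\ve)\dv\le C_{K,R}\min\{\rho_\ve,1\}$. By \eqref{eq:nu},
\[
\int_{B_R}\big(a_\ve+\nu_\ve|v-u_\ve|\big)h_K(f_\ve)\dv\le C_{K,R}\,w_\ve^{2+2\beta}\big(1+\rho_\ve^{2\beta/d}\big)\min\{\rho_\ve,1\}\le C_{K,R}\,\rho_\ve w_\ve^{2+2\beta}.
\]
Now $\rho_\ve w_\ve^{p+1}$ is bounded in $L^1(\Omega_T)$ and $p+1>2+2\beta$. So H\"older's inequality and \eqref{eq:egorov} show that the contribution of $\Omega_T\setminus D_j$ is small for large $j$, uniformly as $\ve\downarrow0$. This proves \eqref{eq:conv}.

Write Green's formula for \eqref{eq:trunc}, with both velocity derivatives on the test function $\varphi$. In the transport, time and boundary terms, replace $h_K(f_\ve)$ by $f_\ve$, using \eqref{eq:trunc2}. Then let $\ve\downarrow0$. For a.e. $t$ we obtain the identity in (II), with $h_K(f)$ in place of $f$ in the two collision terms, up to an error of at most $C_\varphi/\log K$. The collision terms of $f$ are integrable, so we may let $K\to\infty$ by dominated convergence. Thus the identity in (II) holds for a.e. $t$.

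This identity shows that $t\mapsto\int f(t)\varphi$ agrees a.e. with a continuous function, for each $\varphi\in C_c^\infty(\overline\calO)$. By \eqref{eq:basic}, the functions $f(t)$ lie in a weakly compact subset of $L^1(\calO)$. Hence $f$ has a weakly continuous representative, for which (II) holds at every time.

\subsection{The energy and entropy inequalities}
Energy and entropy, in $\calO$ and on the wall, are weakly lower semicontinuous on sets of bounded energy. On each $D_j\times\R^d$ we have, weakly in $L^2$,
\[
\sqrt{\frac{\nu_\ve}{\calT_\ve}}\Big(2\calT_\ve\nabla_v\sqrt{f_\ve}+(v-u_\ve)\sqrt{f_\ve}\Big)\rightharpoonup\sqrt{\frac{\nu_f}{\calT_f}}\Big(2\calT_f\nabla_v\sqrt f+(v-u_f)\sqrt f\Big).
\]
So the dissipation is lower semicontinuous as well. Lemma \ref{lem:reg} now gives the bounds in (I) and the inequalities (IV) and (V) for a.e. $t$. They extend to all $t$ by weak continuity and lower semicontinuity. This completes the proof of Theorem \ref{thm:exist}.\qed

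\section{Non-existence beyond the threshold}\label{sec:non}

\subsection{The inflow datum}
We may assume that $0\in\p\Omega$. Put $e=-n(0)$. Let $m_1>0$ be small and $m_{k+1}=m_k^4$. In the two cases of Theorem \ref{thm:non}, choose respectively
\[
\text{(a)}\ \ \tau_k=m_k,\quad\sigma_k=\exp(-m_k^{-1/2});\qquad\qquad\text{(b)}\ \ \tau_k=\exp(-m_k^{-1/2}),\quad\sigma_k=1 .
\]
Put $r_k=\sigma_k\tau_k$ and $K_k=m_k(r_k\sigma_k)^{-d}$. If $m_1$ is small, then $3\tau_1<T$, $3\tau_{k+1}<\tau_k$ and $0\le\log K_k\le Cm_k^{-1/2}$. Define
\[
g(t,x,v)=\sum_kK_k\,\one\big\{\tau_k<t<2\tau_k,\ \ |x|<r_k,\ \ |v-\sigma_ke|<\sigma_k/2\big\}.
\]
On the $k$-th pulse we have $-n\cdot v\simeq\sigma_k$, so its mass with respect to $\mu$ is comparable to $m_k$. Moreover,
\begin{equation}\label{eq:lacunary}
\sum_{j>k}m_j(1+\log K_j)\le Cm_k^2 .
\end{equation}
In particular, $g$ is physical.

Suppose that $(f,\gamma f)$ satisfies (I), (II), (IV), and (V) without its dissipation term. Fix a large $k$, and write $m,\tau,\sigma,r,K$ for the parameters of the $k$-th pulse. Up to time $3\tau$, only the pulses $j\ge k$ have entered. They are supported in $\{|x|<r,\ |v|<2\sigma\}$. The constants below do not depend on $k$.

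\subsection{Mass, momentum and entropy of one pulse}
For smooth $\psi$, the functions $\psi(x)$ and $\psi(x)\,v\cdot e$ are admissible in (II), and their collision terms vanish. Indeed, insert a cutoff $\chi(v/R)$ and let $R\to\infty$, using the integrability in (II) and $\int(v-u)f\dv=0$.

Subtracting the mass balance from (IV) controls $|v|^2f/\sigma^2$. We then test against $\langle x/r\rangle$, whose gradient is at most $1/r=1/(\sigma\tau)$. With $\Phi=|v|^2/\sigma^2+\langle x/r\rangle$, these two steps give
\begin{equation}\label{eq:local}
\int_\calO\Phi f(t)+\int_{\Sigma^t_+}\Phi\,\gamma f\dmu\le Cm\qquad(t\le3\tau).
\end{equation}

Next we show that a fixed fraction of the pulse stays in the domain. Let $0\le\chi\le1$ be a smooth cutoff, equal to $1$ on $B_1$ and supported in $B_2$. For $N\ge1$ and $t\in[2\tau,3\tau]$, test against $\chi(x/(Nr))\,v\cdot e$.

The inflow contributes at least $cm\sigma$. On $\Sigma^t_+$ we have $v\cdot e\le|v|\,|n(x)-n(0)|$. So by \eqref{eq:local}, the outflow contributes at least $-Cm\sigma\sup_{|x|\le2Nr}|n(x)-n(0)|$. The transport term has size at most $C\tau m\sigma^2/(Nr)=Cm\sigma/N$. Fix $N$ large and then take $k$ large. We get
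\[
\int_{(\Omega\cap B_{2Nr})\times\R^d}|v|f(t)\ge cm\sigma .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:local},
\begin{equation}\label{eq:stay}
\int_{\Omega\cap B_{2Nr}}\rho(t,x)\dx\ge c_1m\qquad(2\tau\le t\le3\tau).
\end{equation}

Finally, subtract $\log K$ times the mass balance from (V). By \eqref{eq:lacunary},
\[
\int_\calO f(t)\log\frac{f(t)}K+\int_{\Sigma^t_+}\gamma f\log\frac{\gamma f}K\dmu\le\int_{\Sigma^t_-}g\log\frac gK\dmu\le Cm .
\]
The integrals of $Ke^{-\Phi}$ over $\calO$ and over $(\Sigma^{3\tau},\mu)$ are at most $CKr^d\sigma^d=Cm$. Hence \eqref{eq:neg} and \eqref{eq:local} give
\begin{equation}\label{eq:entloc}
\int_\calO f(t)\log_+\frac{f(t)}K\le Cm\qquad(t\le3\tau).
\end{equation}

\subsection{Proof of Theorem \ref{thm:non}}
Fix $t\in[2\tau,3\tau]$. We remove three sets from $\Omega\cap B_{2Nr}$, each of mass at most $c_1m/6$.
\begin{enumerate}
\item The set where $\rho<c_2mr^{-d}$. Its mass is small if $c_2$ is small.
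\item The set where $|u|^2+\calT>C_2\sigma^2$. By \eqref{eq:local}, its mass is small if $C_2$ is large.
\item The set where $\rho\ge c_2mr^{-d}$ and $\calT<c_3\sigma^2$. At such a point, three quarters of the mass lie in a velocity ball of radius $2\sqrt{d\calT}$. So half of the mass lies where $f\ge c\rho\calT^{-d/2}\ge cc_2c_3^{-d/2}K$. By \eqref{eq:entloc}, the mass of this set is small if $c_3$ is small.
\end{enumerate}
By \eqref{eq:stay}, there remains a set $U_t$ of mass at least $c_1m/2$ on which
\[
\rho\ge c_2mr^{-d},\qquad\calT\simeq\sigma^2,\qquad|u|\le C\sigma .
\]
Therefore
\begin{equation}\label{eq:blow}
\int_{2\tau}^{3\tau}\!\!\int_{U_t}\nu_f\rho\dx\dt\ge c\,\tau m\,(mr^{-d})^\alpha\sigma^{2\beta}=c\,m^{1+\alpha}\tau^{1-d\alpha}\sigma^{2\beta-d\alpha}.
\end{equation}
In both cases the right side tends to infinity as $k\to\infty$.

In case (a), suppose that (III) holds too. The identity $d\rho=-\int(v-u)\cdot\nabla_vf\dv$ and the Cauchy--Schwarz inequality give $d\rho\le4\calT\int|\nabla_v\sqrt f|^2\dv$. Thus $\nu_f\rho\in L^1(\Omega_T)$, which contradicts \eqref{eq:blow}.

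In case (b) we have $\sigma=1$. By Jensen's inequality, $\calT\int\lv^{-1}f\dv\ge\calT\rho/w\ge c\rho$ on $U_t$. So \eqref{eq:blow} contradicts the integrability in (II).\qed

\appendix
\section{The linear problem}\label{app}

The two lemmas below belong to the trace theory of Mischler \cite{Mis10} and Zhu \cite{Zhu24}. We include proofs because the boundary is only $C^1$ and the drift is unbounded in $v$.

\begin{lemma}\label{lem:chain}
Let $f,\nabla_vf,H^0,H^1$ be square integrable on $\Omega_T\times B_R$ for every $R$. Let $\gamma f\in L^2(\Sigma^T,\mu)$ and $f^0\in L^2(\calO)$. Suppose that
\[
(\p_t+v\cdot\nabla_x)f=\nabla_v\cdot H^1+H^0
\]
in the sense of Green's formula, with boundary values $\gamma f$ and initial value $f^0$. Then $f\in C([0,T];L^2_{\rm loc}(\calO))$. If $h''\in L^\infty(\R)$, then Green's formula holds for $h(f)$, with boundary values $h(\gamma f)$ and right side
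\[
\nabla_v\cdot(h'(f)H^1)-h''(f)\nabla_vf\cdot H^1+h'(f)H^0 .
\]
\end{lemma}

\begin{proof}
By a partition of unity we may work near a point $x_0\in\p\Omega$; the interior case is easier. Let $f_\delta(t,x,v)$ be a smooth average of $f(t,\cdot,v)$ over the ball $B_{\delta/2}(x-\delta n(x_0))$. This ball lies in $\Omega$ for $x\in\overline\Omega$ near $x_0$ and small $\delta$. The averaging commutes with $\p_t+v\cdot\nabla_x$ and with $\nabla_v$. Since $f_\delta$ is smooth in $x$ up to the boundary, the usual parabolic chain rule applies to it.

Apply this chain rule to $(f_\delta-f_{\delta'})^2$. Test functions that vanish near $\p\Omega$ show that $f_\delta$ is Cauchy in $C([0,T];L^2_{\rm loc}(\calO))$. Since $n$ is continuous, near each non-grazing boundary point there are nonnegative test functions on whose support $n\cdot v$ has one sign. These show that the boundary values of $f_\delta$ are Cauchy in $L^2_{\rm loc}$ away from $\{n\cdot v=0\}$. By the linear Green formula, their limit is $\gamma f$. We can now pass to the limit for bounded smooth $h$ with bounded derivatives. The general case follows by truncation and approximation.
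\end{proof}

\begin{lemma}\label{lem:lin}
Let $a\ge\ve$, $\nu\ge0$ and $\mathbf c\in\R^d$ be bounded measurable functions on $\Omega_T$. Let $f^0,g\ge0$ be bounded and compactly supported in $v$. Then the equation
\[
\p_tf+v\cdot\nabla_xf=\nabla_v\cdot\big(a\nabla_vf+(\nu v-\mathbf c)f\big),\qquad f|_{t=0}=f^0,
\]
with \eqref{eq:bc} has a unique solution $(f,\gamma f)\in L^2(\Omega_T;H^1)\times L^2(\Sigma^T,\mu)$. For every $k$ it satisfies $0\le f,\gamma f\le C_k\lv^{-k}$. These bounds and the norm of the solution depend on the coefficients only through $\ve$ and their $L^\infty$ norms.
\end{lemma}

\begin{proof}
After multiplication by $e^{-\Lambda t}$, the problem is governed by the bilinear form
\[
\int_{Q_T}\Big(f(\Lambda-\p_t-v\cdot\nabla_x)\varphi+\big(a\nabla_vf+(\nu v-\mathbf c)f\big)\cdot\nabla_v\varphi\Big)+\int_{\Sigma^T_+}\gamma f\,(\varphi-\theta\,\varphi\circ R_x)\dmu,
\]
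with $\varphi\in C_c^\infty([0,T)\times\overline\calO)$. On the diagonal this form is at least
\[
\tfrac12\|\varphi(0)\|_{L^2}^2+\tfrac{1-\theta}2\|\varphi\|_{L^2(\mu)}^2+\ve\|\nabla_v\varphi\|_{L^2}^2+\big(\Lambda-\tfrac d2\|\nu\|_\infty\big)\|\varphi\|_{L^2}^2 .
\]
For large $\Lambda$, the theorem of J.-L. Lions \cite[Chapter III, Theorem 1.1]{Lions61} gives a solution and the bound on its norm.

Now consider a solution with nonpositive data and a nonpositive source. Apply Lemma \ref{lem:chain} with $h(z)=z_+^2$ and a radial cutoff $\chi(v/R)$. The boundary term has the good sign, by \eqref{eq:bc}. The cutoff errors vanish as $R\to\infty$, because $f\in L^2$. Gr\"onwall's lemma gives $f\le0$ and $\gamma f\le0$. This proves uniqueness and nonnegativity. For large $k$, the function $Ce^{\Lambda_kt}\lv^{-k}$ is a supersolution when $C$ and $\Lambda_k$ are large, and comparison with it gives the upper bounds.
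\end{proof}

\end{document}
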